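# A short proof of the Bloom bicommutator characterization of dyadic product BMO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kakaroumpas and Soler i Gibert characterized weighted dyadic product BMO by two-weight bounds for bicommutators with Haar multipliers. We give a short proof of both directions, for all $1<p<\infty$ at once. It rests on a testing identity and one stopping-time lemma. The only theorems quoted are Khintchine's inequality and two classical one-parameter, one-weight estimates. The two-weight John–Nirenberg theorem, which was the main tool of the original proof, comes out as a by-product.

## 1. Introduction

### Notation and statement

The letters $I,J,K$ denote dyadic intervals, and $R=I\times J$ is a dyadic rectangle. Let $h_I$ be the $L^2$-normalized cancellative Haar function and $h_R=h_I\otimes h_J$. Write $\langle f,g\rangle=\int fg$, and let $\langle f\rangle_R$ be the average of $f$ on $R$.

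A *weight* is a locally integrable, a.e. positive function. A weight $w$ on $\mathbb R^2$ belongs to (dyadic, biparameter) $A_p$ if
$$[w]_{A_p}=\sup_R\,\langle w\rangle_R\langle w^{1-p'}\rangle_R^{p-1}<\infty .$$

For a sequence $c=(c_R)$ and a family $\mathcal U$ of dyadic rectangles, put
$$S_{\mathcal U}c=\Big(\sum_{R\in\mathcal U}|c_R|^2\frac{\mathbf 1_R}{|R|}\Big)^{1/2},\qquad \operatorname{sh}\mathcal U=\bigcup_{R\in\mathcal U}R .$$
We write $Sc$ when $\mathcal U$ consists of all dyadic rectangles. For $b\in L^1_{\rm loc}(\mathbb R^2)$ we apply this notation to the coefficients $b_R=\langle b,h_R\rangle$, and define
$$\|b\|_{\mu,\lambda,p}=\sup_{\mathcal U}\frac{\|S_{\mathcal U}b\|_{L^p(\lambda)}}{\mu(\operatorname{sh}\mathcal U)^{1/p}},$$
$$\|b\|_{\mathrm{BMO}(\nu)}=\|b\|_{\nu,\nu^{-1},2}=\sup_{\mathcal U}\Big(\frac1{\nu(\operatorname{sh}\mathcal U)}\sum_{R\in\mathcal U}|b_R|^2\langle\nu^{-1}\rangle_R\Big)^{1/2}.$$
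The suprema are over nonempty finite families. By monotone convergence, allowing infinite families changes nothing.

Let $Q_Iu=\langle u,h_I\rangle h_I$. For a finitely supported sequence $\sigma$ with values in $\{-1,0,1\}$, let $T_\sigma=\sum_I\sigma_IQ_I$. A superscript $1$ or $2$ indicates the variable in which an operator acts. Put
$$C_{\sigma,\tau}=[T^1_\sigma,[T^2_\tau,b]],\qquad N(b)=\sup_{\sigma,\tau}\|C_{\sigma,\tau}\|_{L^p(\mu)\to L^p(\lambda)} .$$
Operator norms are computed on the dense subspace $L^\infty_c$ of bounded, compactly supported functions. All these quantities may be infinite.

**Theorem** ([KS, Theorems 1.1 and 1.2]). *Let $1<p<\infty$, let $\mu,\lambda\in A_p$, and put $\nu=\mu^{1/p}\lambda^{-1/p}$. For every complex-valued $b\in L^1_{\rm loc}(\mathbb R^2)$,*
$$N(b)\sim\|b\|_{\mathrm{BMO}(\nu)}\sim\|b\|_{\mu,\lambda,p},$$
*with constants depending only on $p$, $[\mu]_{A_p}$ and $[\lambda]_{A_p}$.*

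### Previous work

Blasco and Pott [BP] proved the unweighted case with $p=2$, by averaging over signs. The general case is due to Kakaroumpas and Soler i Gibert [KS]. To my knowledge theirs is the simplest proof available. It has three parts.

1. The quantity $N(b)$ is shown to be comparable to the norm of a symmetrized paraproduct. This uses Khintchine's inequality, the vector-valued strong maximal theorem and two-sided weighted Littlewood–Paley estimates.
2. The paraproducts are bounded by quoting Holmes, Petermichl and Wick [HPW], whose proof rests on a weighted $H^1$–BMO duality.
3. The John–Nirenberg equivalence $\|b\|_{\mathrm{BMO}(\nu)}\sim\|b\|_{\mu,\lambda,p}$ is proved. This takes a Lorentz-space Carleson embedding for $p\le2$, and a bilinear comparison of paraproduct norms that again relies on [HPW]. For $p>2$ it also takes Triebel–Lizorkin square function estimates and a theorem of Airta, Li, Martikainen and Vuorinen [ALMV].

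Two later papers are related. In [DKPS], testing gives lower bounds for commutators with a dyadic shift, in terms of little and rectangular BMO. In [KS2], an $H^1$–BMO duality and upper bounds are proved for matrix weights. The norm used there is an unweighted Carleson norm of coefficients rescaled by averages of the weights.

### What is new

We prove the cycle
$$\|b\|_{\mathrm{BMO}(\nu)}\ \lesssim\ \|b\|_{\mu,\lambda,p}\ \le\ 3N(b)\ \lesssim\ \|b\|_{\mathrm{BMO}(\nu)} .$$
There are two simplifications.

* **We test the commutator itself.** Its piece indexed by $R$ maps $\mathbf 1_\Omega$ exactly to $b_Rh_R$ whenever $R\subseteq\Omega$. With the sign averaging of [BP, KS], this gives the middle inequality for *arbitrary* weights. No paraproducts, maximal functions or Littlewood–Paley estimates enter this step.
* **One lemma replaces all of part 3 and the duality behind part 2.** Its proof is the classical stopping-time argument for product $H^1$–BMO duality [B, CF], used with one weight in [HPW]. The new point is to take level sets of $(\nu/\mu)\,Sc$ instead of $Sc$, and to measure them with $\mu$.

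The deduction of the upper bound from the lemma follows the known route of [BP, HPW], and we give it in full. No result from the papers cited so far is assumed.

The lower bound is also proved under weaker hypotheses than before; see (7). Section 5 treats any number of parameters, as in the general multiparameter theorem of [KS]. We do not discuss the little and indexed BMO variants in [KS, Section 5].

## 2. Classical tools

We quote three results. In (T) and (M), $1<p<\infty$ and $w$ is a dyadic $A_p$ weight **on the line**. The constants depend only on $p$ and an upper bound for the characteristic of $w$.

**(K)** *Khintchine's inequality.* For independent uniform signs $\sigma_I$ and finitely many complex numbers $a_I$,
$$\Big(\sum|a_I|^2\Big)^{1/2}\le\sqrt3\;\mathbb E\Big|\sum\sigma_Ia_I\Big| .$$

**(T)** *Martingale transforms* (see, for example, [L]). Uniformly in $\sigma$, $\|T_\sigma u\|_{L^p(w)}\lesssim\|u\|_{L^p(w)}$.

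**(M)** *The weighted Fefferman–Stein inequality* ([AJ]; see [CMP, Chapter 3] for general bases, including the dyadic one). The dyadic maximal operator is bounded on $L^p(w;\ell^2)$.

Here are the routine consequences that we need. Applying (K) in $\sigma$, then the triangle inequality in $\ell^2$, then (K) in $\tau$, gives
$$3\,\mathbb E\Big|\sum_{I,J}\sigma_I\tau_Ja_{IJ}\Big|\ \ge\ \sqrt3\,\Big(\sum_I\Big(\mathbb E\Big|\sum_J\tau_Ja_{IJ}\Big|\Big)^2\Big)^{1/2}\ \ge\ \Big(\sum_{I,J}|a_{IJ}|^2\Big)^{1/2}.\tag{1}$$

Now let $w\in A_p$ on $\mathbb R^2$. Shrink one side of $R$ to a point in the definition of $[w]_{A_p}$. By Lebesgue differentiation, almost every horizontal or vertical slice of $w$ has dyadic characteristic at most $[w]_{A_p}$. By Fubini, (T) and (M) therefore hold in each variable on $\mathbb R^2$. The strong maximal operator
$$Mf=\sup_R\,\langle|f|\rangle_R\mathbf 1_R$$
is dominated by the composition of the two one-variable maximal operators, so it too is bounded on $L^p(w;\ell^2)$.

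For any weight $w$, let $D(w)$ be the best constant in
$$w(\{M\mathbf 1_E>1/2\})\le D(w)\,w(E)\qquad(E\text{ measurable}).$$
If $w\in A_p$, Chebyshev's inequality bounds $D(w)$ in terms of $p$ and $[w]_{A_p}$.

Finally, under the hypotheses of the Theorem, $\lambda^{1-p'}\in A_{p'}$ with characteristic $[\lambda]_{A_p}^{p'-1}$. Hölder's inequality also gives $[\nu]_{A_2}\le[\mu]_{A_p}^{1/p}[\lambda]_{A_p}^{1/p}$.

## 3. The lemma

**Lemma.** *Let $1<p<\infty$, let $\mu,\lambda$ be any weights, and put $\nu=\mu^{1/p}\lambda^{-1/p}$. Suppose that $D(\mu)$ and $\|b\|_{\mu,\lambda,p}$ are finite. Then for every sequence $c$,*
$$\sum_R|b_R||c_R|\le 8D(\mu)\,\|b\|_{\mu,\lambda,p}\int Sc\;\nu .$$

*Proof.* We may assume that $c$ is finitely supported and, by homogeneity, that $\|b\|_{\mu,\lambda,p}=1$. Since $\mu/\nu=\lambda^{1/p}\mu^{1/p'}$, Hölder's inequality gives, for every finite family $\mathcal U$,
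$$\int S_{\mathcal U}b\;\frac\mu\nu\ \le\ \|S_{\mathcal U}b\|_{L^p(\lambda)}\,\mu(\operatorname{sh}\mathcal U)^{1/p'}\ \le\ \mu(\operatorname{sh}\mathcal U).\tag{2}$$

Put
$$F=\frac\nu\mu\,Sc,\qquad E_k=\{F>2^k\}\quad(k\in\mathbb Z).$$
If $c_R\ne0$, then $0<F<\infty$ a.e. on $R$. So there is a largest $k$ with $|R\cap E_k|>|R|/2$, and we place $R$ in the family $\mathcal U_k$ for that $k$. Then
$$\operatorname{sh}\mathcal U_k\subseteq\{M\mathbf 1_{E_k}>1/2\},\qquad |R\setminus E_{k+1}|\ge|R|/2\quad(R\in\mathcal U_k).$$
Outside $E_{k+1}$ we have $Sc\le2^{k+1}\mu/\nu$. By Cauchy–Schwarz and (2),
$$\begin{aligned}
\sum_{R\in\mathcal U_k}|b_R||c_R|
&\le2\int_{E_{k+1}^c}\sum_{R\in\mathcal U_k}|b_R||c_R|\frac{\mathbf 1_R}{|R|}
\ \le\ 2\int_{E_{k+1}^c}S_{\mathcal U_k}b\cdot Sc\\
&\le2^{k+2}\int S_{\mathcal U_k}b\;\frac\mu\nu
\ \le\ 2^{k+2}\mu(\operatorname{sh}\mathcal U_k)
\ \le\ 2^{k+2}D(\mu)\,\mu(E_k).
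\end{aligned}$$
Sum over $k$, using $\sum_k2^k\mu(E_k)\le2\int F\mu=2\int Sc\;\nu$. ∎

## 4. Proof of the Theorem

Writing out the four terms of the bicommutator gives the finite sum
$$C_{\sigma,\tau}=\sum_{I,J}\sigma_I\tau_J\,C_{I\times J},\qquad C_Rf(x)=h_R(x)\int h_R(y)\,\delta b(x,y)\,f(y)\,dy,\tag{3}$$
where
$$\delta b(x,y)=b(y_1,y_2)-b(y_1,x_2)-b(x_1,y_2)+b(x_1,x_2).$$
These expressions make sense for $b\in L^1_{\rm loc}$ and $f\in L^\infty_c$, because
$$\|C_Rf\|_{L^1}\le4\|b\|_{L^1(R)}\|f\|_{L^\infty}.\tag{4}$$

### Step 1: $\|b\|_{\mu,\lambda,p}\le3N(b)$

Let $\mathcal U$ be finite and $\Omega=\operatorname{sh}\mathcal U$. Each of the last three terms of $\delta b$ is independent of $y_1$ or of $y_2$, so it integrates to zero against $h_R(y)$. Hence
$$C_R\mathbf 1_\Omega=b_Rh_R\qquad\text{for }R\subseteq\Omega .$$

Let $\mathcal F$ be the finite set of all sides of rectangles in $\mathcal U$. Let $\sigma_I,\tau_J$ be independent uniform signs for $I,J\in\mathcal F$, and zero otherwise. By (1) and (3), almost everywhere,
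$$S_{\mathcal U}b\ \le\ \Big(\sum_{I,J\in\mathcal F}|C_{I\times J}\mathbf 1_\Omega|^2\Big)^{1/2}\ \le\ 3\,\mathbb E\,|C_{\sigma,\tau}\mathbf 1_\Omega| .$$
The right side has $L^p(\lambda)$ norm at most $3N(b)\mu(\Omega)^{1/p}$. Thus
$$\|b\|_{\mu,\lambda,p}\le3N(b).\tag{5}$$

### Step 2: $\|b\|_{\mathrm{BMO}(\nu)}\lesssim\|b\|_{\mu,\lambda,p}$

Assume that the right side is finite. Let $\mathcal U$ be finite and $X=\sum_{R\in\mathcal U}|b_R|^2\langle\nu^{-1}\rangle_R$. Take $c_R=|b_R|\langle\nu^{-1}\rangle_R$ for $R\in\mathcal U$, and $c_R=0$ otherwise. Then $\sum|b_R||c_R|=X$, while Cauchy–Schwarz gives
$$\Big(\int Sc\;\nu\Big)^2\le\nu(\operatorname{sh}\mathcal U)\sum_{R\in\mathcal U}|b_R|^2\langle\nu^{-1}\rangle_R^2\langle\nu\rangle_R\le\nu(\operatorname{sh}\mathcal U)\,[\nu]_{A_2}\,X .$$
Insert this in the Lemma and divide by $X^{1/2}$ if $X\ne0$. We obtain
$$\|b\|_{\mathrm{BMO}(\nu)}\le8D(\mu)\,[\nu]_{A_2}^{1/2}\,\|b\|_{\mu,\lambda,p}.\tag{6}$$

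### Step 3: $N(b)\lesssim\|b\|_{\mathrm{BMO}(\nu)}$

Assume that the right side is finite.

**Reduction to finite Haar sums.** Let $b^{(n)}$ be the sum of $b_Rh_R$ over all $R\subseteq[-2^n,2^n)^2$ with both sides longer than $2^{-n}$. Clearly $\|b^{(n)}\|_{\mathrm{BMO}(\nu)}\le\|b\|_{\mathrm{BMO}(\nu)}$.

Let $\mathsf E_nb$ be obtained by averaging $b$ over the dyadic squares of side $2^{-n}$. Telescoping in each variable shows that, on each quadrant of $[-2^n,2^n)^2$, the difference $b^{(n)}-\mathsf E_nb$ is a function of $x_1$ plus a function of $x_2$. Such functions are annihilated by $\delta$. So for fixed $R$ and large $n$, the symbols $b^{(n)}$ and $\mathsf E_nb$ give the same operator $C_R$.

Now $\mathsf E_nb\to b$ in $L^1_{\rm loc}$. By (4), the bicommutators with symbols $b^{(n)}$, applied to $f\in L^\infty_c$, converge to $C_{\sigma,\tau}f$ in $L^1$, and hence a.e. along a subsequence. By Fatou's lemma we may assume that $b$ is a finite Haar sum.

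**Removing the part that commutes.** On $L^2(\mathbb R)$ define
$$\Lambda_Iu=|I|^{-1/2}\big(\langle u,|h_I|\rangle\,h_I+\langle u,h_I\rangle\,|h_I|\big).$$
If $K\subsetneq I$, then $\Lambda_Ih_K=0$ and $h_Ih_K$ is a multiple of $h_K$. For every other $K$ we have $\Lambda_Ih_K=h_Ih_K$. So multiplication by $h_I$ differs from $\Lambda_I$ by an operator that is diagonal in the Haar basis, and therefore $[T_\sigma,h_I]=[T_\sigma,\Lambda_I]$.

For bounded operators $U,V$ on $L^2(\mathbb R)$ we have $[T^1_\sigma,[T^2_\tau,U\otimes V]]=[T_\sigma,U]\otimes[T_\tau,V]$. Consequently
$$C_{\sigma,\tau}=[T^1_\sigma,[T^2_\tau,\Lambda]],\qquad\Lambda=\sum_{R=I\times J}b_R\,\Lambda_I\otimes\Lambda_J .$$
This $\Lambda$ is the symmetrized paraproduct of [BP]. By (T) for $\mu$ and for $\lambda$, it suffices to bound $\Lambda$ from $L^p(\mu)$ to $L^p(\lambda)$.

**Bounding $\Lambda$.** For $A\subseteq\{1,2\}$, let $R_A$ be the list of the sides of $R$ with index in $A$. Let $Q_{R_A}$ be the product of the corresponding projections, so it is one of $\mathrm{Id}$, $Q^1_I$, $Q^2_J$, $Q^1_IQ^2_J$. Put
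$$G_Af=\Big(\sum_{R_A}(MQ_{R_A}f)^2\Big)^{1/2},$$
with $G_\emptyset f=Mf$. For $1<q<\infty$ and $w\in A_q$,
$$\|G_Af\|_{L^q(w)}\lesssim\Big\|\Big(\sum_{R_A}|Q_{R_A}f|^2\Big)^{1/2}\Big\|_{L^q(w)}\lesssim\|f\|_{L^q(w)} .$$
The first inequality is (M). The second is trivial for $A=\emptyset$. Otherwise (K) or (1) bounds every finite part of the square function by $\sqrt3\,\mathbb E|T^i_\sigma f|$ or $3\,\mathbb E|T^1_\sigma T^2_\tau f|$, and (T) applies.

Let $h_R^A$ be obtained from $h_I\otimes h_J$ by replacing each factor whose index is not in $A$ by its absolute value. Write $B=\{1,2\}\setminus A$. For $f,g\in L^\infty_c$, the definition of $\Lambda$ reads
$$\langle\Lambda f,g\rangle=\sum_A\sum_Rb_R\,c_R^A,\qquad c_R^A=|R|^{-1/2}\langle f,h_R^A\rangle\langle g,h_R^B\rangle .$$
For $x\in R$,
$$|R|^{-1/2}|\langle f,h_R^A\rangle|=|R|^{-1/2}|\langle Q_{R_A}f,h_R^A\rangle|\le MQ_{R_A}f(x),$$
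and likewise for $g$ and $B$. Summing over $R$ means summing independently over $R_A$ and $R_B$, so
$$(Sc^A)^2\le\sum_{R_A}\sum_{R_B}(MQ_{R_A}f)^2(MQ_{R_B}g)^2=(G_Af)^2(G_Bg)^2 .$$

Apply the Lemma with $(\nu,\nu^{-1},2)$ in place of $(\mu,\lambda,p)$. The weight associated with this triple is again $\nu$, and $D(\nu)\lesssim1$ because $\nu\in A_2$. With Hölder's inequality we get
$$\begin{aligned}
|\langle\Lambda f,g\rangle|
&\lesssim\|b\|_{\mathrm{BMO}(\nu)}\sum_A\int G_Af\,\mu^{1/p}\cdot G_Bg\,\lambda^{-1/p}\\
&\lesssim\|b\|_{\mathrm{BMO}(\nu)}\,\|f\|_{L^p(\mu)}\,\|g\|_{L^{p'}(\lambda^{1-p'})} .
\end{aligned}$$
By duality, $\|\Lambda\|_{L^p(\mu)\to L^p(\lambda)}\lesssim\|b\|_{\mathrm{BMO}(\nu)}$. This completes Step 3 and, with (5) and (6), proves the Theorem. ∎

**Remark.** Step 1 used no hypothesis on the weights, and Step 2 used only $D(\mu)<\infty$ and $\nu\in A_2$. So the lower bound
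$$\|b\|_{\mathrm{BMO}(\nu)}\le24\,D(\mu)\,[\nu]_{A_2}^{1/2}\,N(b)\tag{7}$$
holds whenever $\nu\in A_2$ and $\mu\in A_q$ for some $1<q<\infty$. Neither $\mu$ nor $\lambda$ needs to belong to $A_p$.

## 5. More parameters and higher dimensions

The Theorem also holds on $\mathbb R^{d_1}\times\dots\times\mathbb R^{d_t}$ for the commutators $[T^1_{\sigma_1},[\dots[T^t_{\sigma_t},b]\dots]]$, with constants depending in addition on $d=\sum d_i$. This form is stated in [KS], where the paraproduct bounds are taken from Airta [A]. We record the changes to our proof.

Now $R=I_1\times\dots\times I_t$ is a product of dyadic cubes. A cube $I\subset\mathbb R^m$ carries $2^m$ tensor Haar functions $h_I^\alpha$, all but one of them cancellative. Let $Q_I$ be the projection onto the span of the cancellative ones, and keep $T_\sigma=\sum\sigma_IQ_I$. Put $Q_R=Q^1_{I_1}\cdots Q^t_{I_t}$, and read $|b_R|$ as $\|Q_Rb\|_{L^2}$.

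Facts (T) and (M) hold on $\mathbb R^m$, and (1) iterates with constant $3^{t/2}$. The Lemma and Step 2 are unchanged.

*Step 1.* In (3), replace $h_R(x)h_R(y)$ by the kernel of $Q_R$, and $\delta b$ by
$$\sum_{A\subseteq\{1,\dots,t\}}(-1)^{|A|}\,b(x_A,y_{A^c}).$$
The kernel has mean zero in each $y_i$, so $C_R\mathbf 1_\Omega=Q_Rb$ for $R\subseteq\Omega$. As before,
$$\Big\|\Big(\sum_{R\in\mathcal U}|Q_Rb|^2\Big)^{1/2}\Big\|_{L^p(\lambda)}\le3^{t/2}N(b)\,\mu(\operatorname{sh}\mathcal U)^{1/p}.$$
Since $Q_Rb$ is constant on each of the $2^d$ children of $R$, we have $|b_R||R|^{-1/2}\mathbf 1_R\le2^{d/2}MQ_Rb$. Thus (M) gives $\|b\|_{\mu,\lambda,p}\lesssim N(b)$.

*Step 3.* The reduction to finite sums is the same. Indeed, on each orthant of $[-2^n,2^n)^d$, the difference $b^{(n)}-\mathsf E_nb$ is a sum of functions that are each independent of some $x_i$.

For cancellative $h_I^\eta$, use
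$$\Lambda_I^\eta u=h_I^\eta\sum_\alpha\langle u,h_I^\alpha\rangle h_I^\alpha ,$$
where the sum includes the noncancellative function. The same two cases as before show that $\Lambda_I^\eta$ differs from multiplication by $h_I^\eta$ by a diagonal operator. Moreover $h_I^\eta h_I^\alpha=|I|^{-1/2}h_I^\beta$, where $\beta$ depends only on $\eta$ and $\alpha$, and at least one of $h_I^\alpha,h_I^\beta$ is cancellative.

So $\langle\Lambda f,g\rangle$ is a sum of at most $4^d$ expressions $\sum_R\langle b,h_R^\eta\rangle c_R$, with
$$c_R=|R|^{-1/2}\langle f,h_R^\alpha\rangle\langle g,h_R^\beta\rangle .$$
For each of them there is a partition $\{1,\dots,t\}=A\sqcup B$ such that $h_R^\alpha$ is cancellative in the variables of $A$, and $h_R^\beta$ in those of $B$. Hence $Sc\le G_Af\cdot G_Bg$, and the proof ends as before.
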